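\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Cy}{\mathcal C}

\begin{document}

\title[A short proof of the minimality of wide strips]
{A short proof that wide strips uniquely minimize the planar periodic fractional perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the fractional perimeter of planar sets with horizontal period one and prescribed area per period. Seo proved that strips of half-width at least $14$ are the only minimizers, for every exponent $s\in(0,1)$. We give a short proof of this theorem and lower the sufficient half-width to $1$. The perimeter is an integral of the area that leaves a set under translation. We bound it from below using the dilates of one random translation, chosen so that the bound is exact for strips and so that the strip is optimal at each scale separately. The proof uses Plancherel's theorem, Jensen's inequality, and the triangle inequality. It needs no symmetrization and no numerical estimates.
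\end{abstract}

\maketitle

\section{Introduction and main result}
The fractional perimeter of \cite{CRS} counts the pairs of points that a set separates, weighting each pair by a negative power of its distance. Among planar sets with a given horizontal period and a given large area per period, Seo \cite{Seo} showed that it is smallest exactly for straight strips. We give a simpler proof of this fact, which also requires less area.

Let $s\in(0,1)$ and $I=(0,1)$. We call a set $E\subset\R^2$ periodic if it is invariant under translation by $(1,0)$. If $E$ is also measurable, its area per period is $|E\cap(I\times\R)|$, and its fractional perimeter per period is
\[
 \Pp_s(E)=\int_{E\cap(I\times\R)}\int_{\R^2\setminus E}|X-Y|^{-2-s}\,dY\,dX.
\]
The strip $S_a=\R\times(-a,a)$ has area $2a$ per period.

The question of whether straight cylinders are optimal at large volume goes back to D\'avila, del Pino, Dipierro, and Valdinoci \cite{DDPV}. Cabr\'e, Csat\'o, and Mas \cite{CCM} proved that minimizers exist and are symmetric, and conjectured that at large volume they are all straight. The planar case was settled in \cite[Theorem 1.1]{Seo}, which is the following statement with $a\ge14$ in place of $a\ge1$.

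\begin{theorem}\label{t:main}
Let $s\in(0,1)$ and $a\ge1$. If $E\subset\R^2$ is measurable and periodic, with area $2a$ per period, then
\[
 \Pp_s(E)\ge\Pp_s(S_a).
\]
The two sides are equal exactly when $E$ coincides, up to a null set, with a vertical translate of $S_a$.
\end{theorem}

By scaling, an area of at least $2L^2$ per period suffices when the period is $L$. We do not claim that this constant is sharp. Some lower bound is necessary, because strips are not minimizers at small area \cite[Theorem 1.1(iv)]{CCM}.

Other work on the planar problem concerns nonstraight critical points bifurcating from strips \cite{CFSW} and their stability \cite{Bruera}. The closest results to ours are the two global comparisons of Seo. The proof in \cite{Seo} applies Steiner symmetrization and then weighs the interaction between unequal vertical sections against a loss caused by the concavity of $a\mapsto\Pp_s(S_a)$. This takes three separate estimates and a scalar inequality in $s$ and $a$. The later paper \cite{Seo2} extends the same balance to products of a closed manifold with $\R^k$, with a threshold that depends on $s$.

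Our proof does not use vertical sections, and no concavity loss arises. The only sections that appear are the horizontal ones, through their lengths
\[
 f(z)=|\{x\in I:(x,z)\in E\}|,\qquad 0\le f\le1,\qquad\int_\R f\,dz=2a.
\]
With $c_s=\int_\R(1+t^2)^{-(2+s)/2}\,dt$, we obtain the following bound.

\begin{proposition}\label{p:remainder}
Under the hypotheses of Theorem~\ref{t:main},
\[
 \Pp_s(E)-\Pp_s(S_a)\ge c_s\iint_{|z-w|>2a}f(z)f(w)
 \bigl((2a)^{-1-s}-|z-w|^{-1-s}\bigr)\,dz\,dw.
\]
\end{proposition}

The right side vanishes only if $E$ fits in a strip of width $2a$, so minimality and uniqueness follow together. This remainder differs from the one in \cite[Proposition 1.2]{Seo}, which measures the variation of the vertical sections and is neither used nor reproved here.

To prove Proposition~\ref{p:remainder}, we let $\Phi_E(r)$ be the expected area that leaves $E$ under a random translation $rV$. Since $V$ is not too spread out horizontally, a weighted integral of $\Phi_E$ is at most $\Pp_s(E)$, with equality for strips. Yet $V$ is spread out enough for the horizontal part of $rV$ to be exactly uniform modulo one when $r\ge1$. At those scales $\Phi_E(r)$ depends only on $f$ and is visibly smallest for the strip, and the triangle inequality carries this down to $r<1$. Section~\ref{s:comparisons} contains these steps, and Section~\ref{s:mainproof} assembles them.

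The individual tools are known. The area lost under translation is the covariogram deficit; see \cite{Galerne}. The density in Lemma~\ref{l:vector} is the extremizer in Bohman's problem on compactly supported characteristic functions; see \cite{EGR}. The Fourier formula in Lemma~\ref{l:fourier} is standard \cite{DNPV}, and the passage to $\R^3$ in its proof is a device from the study of Khintchine inequalities \cite{KK}. The inequality in Lemma~\ref{l:large} is an elementary case of the Riesz and bathtub inequalities \cite{LL}, and $f$ is also compared with an indicator function in \cite{Seo2}. Telescoping is applied to profiles in \cite[Lemma 2.3]{Seo}, following \cite{Ponce}. Finally, the use of an auxiliary kernel constrained on the Fourier side is in the spirit of linear programming bounds \cite{CE}. Our contribution is the choice of $V$ and the resulting comparison at each scale. All the steps are proved below.

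\section{Translation comparisons}\label{s:comparisons}
\subsection{The area lost under a random translation}
Write $m=2a$ and $S=S_a$. We regard a measurable periodic set $E$ with area $m$ per period as a subset of the cylinder $\Cy=(\R/\Z)\times\R$. For $h=(t,z)\in\R^2$, the area that leaves $E$ under translation by $h$ is
\begin{equation}\label{e:phi}
 \phi_E(h)=m-\int_\Cy\chi_E(X)\chi_E(X+h)\,dX
 =\tfrac12\|\chi_E(\cdot+h)-\chi_E\|_{L^1(\Cy)}.
\end{equation}
Substituting $Y=X+h$ in the definition of the perimeter gives
\begin{equation}\label{e:perimeter}
 \Pp_s(E)=\int_{\R^2}\phi_E(h)\,|h|^{-2-s}\,dh.
\end{equation}
For the strip, $\phi_S(t,z)=\min\{|z|,m\}$. In particular, $\Pp_s(S)<\infty$.

The next lemma provides the horizontal part of our random translation. We write $\Ex$ for expectation and use subscripts for coordinates.

\begin{lemma}\label{l:vector}
There is a rotation-invariant random vector $W$ in $\R^3$ such that $\Ex|W|^2=1$ and, for every $r\ge1$, the variable $rW_1$ is uniformly distributed modulo one.
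\end{lemma}

\begin{proof}
On $\R^3$, let $\psi(y)$ be a multiple of $\sin|y|/|y|$ for $|y|<\pi$ and zero elsewhere, normalized by $\|\psi\|_2=1$. This function is Lipschitz and satisfies $-\Delta\psi=\psi$ in the ball $|y|<\pi$, so integration by parts gives $\|\nabla\psi\|_2=1$. Let $W$ have the radial probability density $|\widehat\psi|^2$, where $\widehat\psi$ is the unitary Fourier transform. By Plancherel's theorem,
\[
 \Ex|W|^2=\|\nabla\psi\|_2^2=1,\qquad
 \Ex\,e^{ik\cdot W}=\int_{\R^3}\psi(y)\psi(y+k)\,dy.
\]
The last integral is zero for $|k|\ge2\pi$. Hence $\Ex\,e^{2\pi ijrW_1}=0$ for every $r\ge1$ and every integer $j\ne0$, which is the asserted uniformity.
\end{proof}

Let $\Theta$ be uniform on the unit sphere of $\R^3$ and independent of $W$. By Archimedes' theorem, $\Theta_1$ is uniform on $[-1,1]$. Define
\[
 V=(W_1,\Theta_1),\qquad \Phi_E(r)=\Ex\,\phi_E(rV)\quad(r>0).
\]

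\subsection{A Fourier bound for the perimeter}

\begin{lemma}\label{l:fourier}
We have
\[
 \Pp_s(E)\ge2(1+s)c_s\int_0^\infty\Phi_E(r)\,r^{-1-s}\,dr,
\]
with equality for $E=S$.
\end{lemma}

\begin{proof}
For $\zeta=(\eta,\xi)\in2\pi\Z\times\R$, put $\widehat\chi_E(\zeta)=\int_Ee^{-i\zeta\cdot X}\,dX$, the integral being taken in $\Cy$. Let $\mu_E$ be the measure with density $|\widehat\chi_E|^2/(2\pi)$ with respect to counting measure in $\eta$ and Lebesgue measure in $\xi$. Plancherel's theorem on $\Cy$ turns \eqref{e:phi} into
\[
 \phi_E(h)=\int\bigl(1-\cos(h\cdot\zeta)\bigr)\,d\mu_E(\zeta).
\]
Set $\beta_s=\int_\R(1-\cos z)|z|^{-1-s}\,dz\in(0,\infty)$. Rotating $\zeta$ to the vertical axis and integrating first in the horizontal variable gives
\[
 \int_{\R^2}\bigl(1-\cos(h\cdot\zeta)\bigr)|h|^{-2-s}\,dh=c_s\beta_s|\zeta|^s.
\]
Also $\int_0^\infty(1-\cos(r\lambda))\,r^{-1-s}\,dr=\frac12\beta_s|\lambda|^s$ for $\lambda\in\R$. By \eqref{e:perimeter} and Tonelli's theorem,
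\[
 \Pp_s(E)=c_s\beta_s\int|\zeta|^s\,d\mu_E,\qquad
 \int_0^\infty\Phi_E(r)\,r^{-1-s}\,dr=\frac{\beta_s}2\int\Ex|V\cdot\zeta|^s\,d\mu_E.
\]

It remains to compare the integrands. The number $V\cdot\zeta$ is the first coordinate of $Z=\eta W+\xi\Theta$. This vector is rotation invariant, so $Z_1$ is distributed as $|Z|$ times an independent uniform variable on $[-1,1]$. Moreover, $\Ex|Z|^2=\eta^2+\xi^2$, because $\Theta$ is centered and independent of $W$. Jensen's inequality therefore yields
\[
 (1+s)\,\Ex|V\cdot\zeta|^s=\Ex|Z|^s\le\bigl(\Ex|Z|^2\bigr)^{s/2}=|\zeta|^s.
\]
This proves the bound. If $\eta=0$, then $|Z|=|\xi|$ is constant and Jensen's inequality is an equality. Since $\mu_S$ is concentrated on $\{\eta=0\}$, the bound is exact for $S$.
\end{proof}

\subsection{A direct comparison at large scales}

\begin{lemma}\label{l:large}
For every $r\ge1$,
\begin{equation}\label{e:large}
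 \Phi_E(r)=m-\frac1{2r}\iint_{|z-w|<r}f(z)f(w)\,dz\,dw\ge\Phi_S(r).
\end{equation}
\end{lemma}

\begin{proof}
The coordinates of $rV$ are independent, the first being uniform modulo one and the second uniform on $[-r,r]$. Averaging \eqref{e:phi} over one horizontal period gives
\[
 \int_I\phi_E(t,z)\,dt=m-\int_\R f(w)f(w+z)\,dw,
\]
and averaging this over $|z|<r$ gives the identity in \eqref{e:large}.

For the inequality, let $T(z)=\int_z^\infty f$. This Lipschitz function decreases from $m$ to $0$, with $T'=-f$ almost everywhere. Since $0\le f\le1$, we have $\int_z^{z+r}f\le\min\{r,T(z)\}$. Hence
\[
 \frac12\iint_{|z-w|<r}f(z)f(w)\,dz\,dw
 \le\int_\R f(z)\min\{r,T(z)\}\,dz
 =\int_0^m\min\{r,v\}\,dv.
\]
The last expression does not depend on $E$, and equality holds for $f=\chi_{(-a,a)}$.
\end{proof}

\subsection{Telescoping at small scales}
The hypothesis $a\ge1$ enters through the following lemma.

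\begin{lemma}\label{l:small}
If $m\ge2$, then $\Phi_E(r)\ge\Phi_S(r)$ also for $0<r<1$.
\end{lemma}

\begin{proof}
Let $n=\lceil1/r\rceil$, so that $1\le nr<2\le m$. The triangle inequality in \eqref{e:phi} gives $\phi_E(nh)\le n\phi_E(h)$ for every $h$. For the strip, $\Phi_S(\rho)=\Ex\min\{\rho|\Theta_1|,m\}=\rho/2$ whenever $\rho\le m$. Lemma~\ref{l:large} at scale $nr$ now gives
\[
 n\Phi_E(r)\ge\Phi_E(nr)\ge\Phi_S(nr)=n\Phi_S(r).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{s:mainproof}
\begin{proof}[Proof of Proposition~\ref{p:remainder}]
Here $m=2a\ge2$. Since $\Pp_s(S)$ is finite, Lemma~\ref{l:fourier} gives
\[
 \Pp_s(E)-\Pp_s(S)\ge2(1+s)c_s\int_0^\infty\bigl(\Phi_E(r)-\Phi_S(r)\bigr)\,r^{-1-s}\,dr.
\]
The integrand is nonnegative by Lemmas~\ref{l:large} and~\ref{l:small}, so we may discard the range $r<m$. For $r\ge m$, the double integral in \eqref{e:large} equals $m^2$ for the strip. As $(\int f)^2=m^2$, it follows that
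\[
 \Phi_E(r)-\Phi_S(r)=\frac1{2r}\iint_{|z-w|\ge r}f(z)f(w)\,dz\,dw.
\]
Tonelli's theorem then yields
\[
 \Pp_s(E)-\Pp_s(S)\ge c_s\iint_{|z-w|>m}f(z)f(w)
 \int_m^{|z-w|}(1+s)\,r^{-2-s}\,dr\,dz\,dw,
\]
and the inner integral equals $m^{-1-s}-|z-w|^{-1-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The remainder in Proposition~\ref{p:remainder} is nonnegative, so $\Pp_s(E)\ge\Pp_s(S_a)$. If equality holds, then $f(z)f(w)=0$ for almost every pair with $|z-w|>2a$. The support of the measure $f\,dz$ therefore has diameter at most $2a$: otherwise, small neighborhoods of two of its points would give a positive contribution. Thus $E$ is contained, up to a null set, in a vertical translate of $S_a$. The two sets have the same finite area per period, so they agree up to a null set. The converse holds because $\Pp_s$ is unaffected by translations and null sets.
\end{proof}

\end{document}
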